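\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Multidimensional Veselova System as an Integrable Geodesic Flow
on the Sphere: a Short Proof
\footnote{AMS Subject Classification 37J60, 37J35, 70H06, 14H70}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fedorov and Jovanovi\'c
that, for a special inertia tensor, the reduced $n$-dimensional Veselova system
becomes an algebraic completely integrable geodesic flow on $S^{n-1}$ after a
change of time.

The Hamiltonization comes from one identity, valid on every curve: the
Euler--Lagrange expression of the rescaled Lagrangian equals the time derivative
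of the nonholonomic momentum. For the integration, we use the fact that the inverse
of the rescaled metric is a constant matrix compressed to the tangent space, and
that its eigenvalues are the spheroconic coordinates. The St\"ackel form, the
commuting integrals and the Abel--Jacobi quadratures are read off in its eigenbasis.
\end{abstract}

\tableofcontents

\section{Introduction}
The reduced equations of a nonholonomic system with symmetry are usually not
Hamiltonian. Chaplygin \cite{Ch} showed that with two degrees of freedom an invariant
measure, with density depending on the position only, lets one correct this by a
change of time. In higher dimensions such a change exists only in special cases.

One of them comes from the Veselova problem, in which the angular velocity of a rigid
body is kept orthogonal to a direction fixed in space. Veselov and Veselova \cite{VV}
integrated this problem by relating it to the Neumann system, and Fedorov and Kozlov
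\cite{FK} extended the constraint to $SO(n)$. Fedorov and Jovanovi\'c
\cite[Theorem 6.2]{FJ1} then found inertia tensors for which the reduced system is,
in a new time, an integrable geodesic flow on $S^{n-1}$ for every $n$. Their proof
transforms the nonholonomic system to the Neumann system by a second time change,
which depends on the energy. It integrates the geodesic flow separately and compares
the two sets of quadratures.

Several other proofs have appeared since. The same authors gave a direct proof of the
Hamiltonization in \cite{FJ2}; see also \cite{Jo}, where the related Chaplygin sphere
is treated by means of a Dirac bracket. Garc\'\i a-Naranjo and Marrero \cite{GM} compute
the gyroscopic tensor of the system and apply their criterion for $\phi$-simple
systems. Gaji\'c and Jovanovi\'c \cite{GJ} obtain the integrability from that of
Braden's system through the Maupertuis principle.

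In the proof below, the Hamiltonization takes two partial derivatives and the
product rule, and the quadratures take one eigenvector equation and one wedge
product. No auxiliary integrable system, Dirac bracket or curvature tensor occurs.
We also do without the Jacobi summation identities and St\"ackel's theorem, which
are used in \cite{FJ1} to integrate the geodesic flow.

The theorem is due to Fedorov and Jovanovi\'c, and the tools are known.
The derivation of the reduced equation follows \cite{FGM}. Our Hamiltonization is a
direct verification in Lagrangian form, so its closest predecessor is \cite{FJ2}.
We know that paper only from its abstract and from the summary in \cite{Jo}, and we
claim no priority over it for this step. The description of elliptic coordinates as
eigenvalues is classical (see \cite{Mo}). Integrals built from an adjugate operator
come from the theory of geodesic equivalence and Benenti systems \cite{TM,BM}.
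The passage from separated relations to quadratures is Jacobi's, and the covering of
the Jacobian is modelled on Mumford's study of the Neumann system \cite{Mu}.

\paragraph{Contents of the paper.}
Section 2 derives the reduced system and states the theorem. Section 3 proves the
Hamiltonization. Section 4 gives the integrals, the quadratures and the invariant
tori. In \cite{FJ1} algebraic integrability is inferred from the quadratures; in
Section 5 we verify it in the strict sense, for the whole of a generic complex
invariant manifold.

\section{The Veselova system on $SO(n)$ and its reduction to $S^{n-1}$}

Let $n\ge2$, $A=\diag(A_1,\dots,A_n)$ with $A_i>0$, and
$I=A^{-1}=\diag(I_1,\dots,I_n)$. We write $a\wedge b=ab^T-ba^T$ and take the inertia
tensor
$$
{\mathcal I}(a\wedge b)=\frac{Aa\wedge Ab}{\det A}\, .
$$
Let $\omega\in so(n)$ be the angular velocity of the body, and let $e_1,\dots,e_n$ be
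an orthonormal frame fixed in space, both written in the body frame. The Veselova
constraint is $\omega\in e_1\wedge{\mathbb R}^n$, and the equations of motion are
\begin{equation}\label{EP}
{\mathcal I}\dot\omega+[\omega,{\mathcal I}\omega]
=\sum_{2\le i<j\le n}\sigma_{ij}\,e_i\wedge e_j,\qquad \dot e_i=-\omega e_i,
\end{equation}
with undetermined multipliers $\sigma_{ij}$.

\paragraph{Reduction.}
Put $q=e_1\in S^{n-1}$. The constraint and $\dot q=-\omega q$ give
$\omega=q\wedge\dot q$. The reduced momentum is
\begin{equation}\label{p}
p=-({\mathcal I}\omega)q=\frac{(Aq,q)A\dot q-(Aq,\dot q)Aq}{\det A},\qquad (q,p)=0 .
\end{equation}
The first equation in (\ref{EP}) says exactly that its left side annihilates $q$.
That side sends $q$ to $-\dot p-\omega p$, and $\omega p=(\dot q,p)q$. So the reduced
system is $\dot p=-(\dot q,p)q$. The coefficient here is forced by $(q,p)=0$, and
the system is therefore equivalent to the condition
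\begin{equation}\label{red}
\dot p\in{\mathbb R}\,q .
\end{equation}

On the tangent space $T_q=q^\perp$ consider the symmetric operators
$$
Kv=Iv-(Iv,q)q,\qquad Gv=Av-\frac{(Aq,v)}{(Aq,q)}Aq .
$$
Thus $K$ is $I$ followed by the orthogonal projection to $T_q$, and it is positive
definite. Since $IGv-v$ is a multiple of $q$, we have $G=K^{-1}$. With
$$
\N(q)=\sqrt{\det A/(Aq,q)}\, ,
$$
formula (\ref{p}) reads $p=\N^{-2}G\dot q$. Hence the first-order form of
(\ref{red}) is $\dot q=\N^2Kp$, $\dot p=-\N^2(Ip,p)q$, which is the reduced LR system
of \cite{FJ1}.

\paragraph{The theorem.}
We realize $T^*S^{n-1}$, with its canonical form $\varOmega$, as
$$
M=\{(q,y)\mid (q,q)=1,\ (q,y)=0\}.
$$
A Hamiltonian system on $M$ is {\it algebraic completely integrable} if it has $n-1$
independent commuting polynomial integrals, the Hamiltonian among them, with the
following property. Each component of a generic complex common level is isomorphic
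to a Zariski open subset of an Abelian variety, on which the Hamiltonian vector
fields of the integrals are translation invariant.

\begin{thm}\label{main} \textup{(\cite{FJ1}).}
\begin{description}
\item{1).} In the time $d\tau=\N dt$ and the momenta $y=\N p$, the system
\textup{(\ref{red})} becomes the geodesic flow on $S^{n-1}$ with Lagrangian
\begin{equation}\label{L}
L^*(q,q')=\frac12\left[(Aq',q')-\frac{(Aq,q')^2}{(Aq,q)}\right],
\qquad q'=\frac{dq}{d\tau},
\end{equation}
and Hamiltonian $H^*=\frac12(Iy,y)$.

\item{2).} Let the $I_i$ be distinct. Then this flow is algebraic completely
integrable for every $n$. In the spheroconic coordinates
$\lambda_1,\dots,\lambda_{n-1}$, given by
\begin{equation}\label{sph}
q_i^2=\frac{(I_i-\lambda_1)\cdots(I_i-\lambda_{n-1})}{\prod_{j\ne i}(I_i-I_j)},
\end{equation}
$L^*$ has St\"ackel form, and the motion obeys the Abel--Jacobi equations
\begin{gather}
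\sum_{k=1}^{n-1}\frac{\lambda_k^{j-1}\,d\lambda_k}{2\sqrt{R(\lambda_k)}}
=\delta_{j,n-1}\sqrt{2h}\,d\tau,\qquad j=1,\dots,n-1, \label{AJ}\\
R(z)=-z(z-I_1)\cdots(z-I_n)(z-c_2)\cdots(z-c_{n-1}). \nonumber
\end{gather}
Here $h=L^*$ is the energy and $c_2,\dots,c_{n-1}$ are constants of motion. For
generic values of these constants, the connected components of the real invariant
manifolds are tori of dimension $n-1$.
\end{description}
\end{thm}

The assumption in item 2) is implicit in \cite{FJ1}, since (\ref{sph}) requires it.

\section{Time rescaling and the geodesic flow}

We regard (\ref{L}) as a function of $q\in{\mathbb R}^n\setminus\{0\}$ and
$q'\in{\mathbb R}^n$.

\begin{lem}\label{EL}
Let $q(t)$ be any smooth curve on $S^{n-1}$, let $p$ be given by \textup{(\ref{p})},
and let $d\tau=\N dt$. Then
\begin{equation}\label{key}
\frac{\partial L^*}{\partial q'}=\N p,\qquad
\frac{d}{d\tau}\frac{\partial L^*}{\partial q'}-\frac{\partial L^*}{\partial q}
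=\frac{dp}{dt}\, .
\end{equation}
\end{lem}

\noindent{\it Proof.} Put $\kappa=(Aq,q')/(Aq,q)$, so that $\N'=-\kappa\N$.
Differentiating (\ref{L}) gives
$$
\frac{\partial L^*}{\partial q'}=Aq'-\kappa Aq=Gq'=\N p,\qquad
\frac{\partial L^*}{\partial q}=-\kappa Aq'+\kappa^2Aq=-\kappa\N p .
$$
The Euler--Lagrange expression is therefore $(\N p)'+\kappa\N p=\N p'=\dot p$.
\hfill$\Box$
\medskip

\noindent{\it Proof of item 1) of Theorem} \ref{main}.
A curve on the sphere is a geodesic of $L^*=\frac12(Gq',q')$ exactly when its
Euler--Lagrange expression is normal to the sphere. By (\ref{key}), this is
condition (\ref{red}). The conjugate momentum is $y=Gq'=\N p$, and the Hamiltonian is
$\frac12(G^{-1}y,y)=\frac12(Ky,y)=\frac12(Iy,y)$. \hfill$\Box$

\begin{remark}{\rm
The Neumann equation, on which the original proof rests, is now a consequence.
The formulas above give $q'=Iy+\kappa q$ and $y'=-\kappa y-2hq$, whence
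$q''=-2hIq+(\kappa'+\kappa^2)q$. We shall not use this.}
\end{remark}

\section{Spheroconic coordinates and the Abel--Jacobi quadratures}

From now on the $I_i$ are distinct and $d=n-1$. The computations hold at real and at
complex points of $M$, with the scalar product extended bilinearly. Put
\begin{gather*}
\Psi(z)=\prod_{i=1}^n(z-I_i),\qquad U(z)=\Psi(z)\sum_{i=1}^n\frac{q_i^2}{z-I_i},\\
P(z)=\big(\adj(z-K)\,Ky,\,y\big)=F_1+F_2z+\dots+F_dz^{d-1},
\end{gather*}
where $\adj$ is the adjugate of an operator on the $d$-dimensional space $T_q$.
The $F_j$ are polynomial functions on $M$, and $F_d=(Ky,y)=2H^*$.

The polynomial $U$ is monic of degree $d$. Call its roots $\lambda_1,\dots,\lambda_d$.
Setting $z=I_i$ gives (\ref{sph}), so these are the spheroconic coordinates.
Conversely, by partial fractions, any solution $q$ of (\ref{sph}) lies on the sphere
and has $U(z)=\prod_k(z-\lambda_k)$. We work where the $\lambda_k$ are distinct and
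different from $0,I_1,\dots,I_n$, and we write
$U_k=\prod_{s\ne k}(\lambda_k-\lambda_s)$.

\begin{lem}\label{eig}
The coordinate vectors $u_k=\partial q/\partial\lambda_k$ form an orthogonal
eigenbasis of $K$, with
$$
Ku_k=\lambda_ku_k,\qquad (u_k,u_k)=-\frac{U_k}{4\Psi(\lambda_k)}\, .
$$
\end{lem}

\noindent{\it Proof.} The logarithmic derivative of (\ref{sph}) gives
$u_k=\frac12(\lambda_k-I)^{-1}q$, that is, $Iu_k=\lambda_ku_k-\frac12q$.
Projecting to $T_q$ gives $Ku_k=\lambda_ku_k$. The $u_k$ are orthogonal because $K$ is
symmetric. Finally, $4(u_k,u_k)=\sum_iq_i^2/(\lambda_k-I_i)^2$ is the derivative of
$-U/\Psi$ at $\lambda_k$. \hfill$\Box$
\medskip

\noindent{\it Proof of item 2) of Theorem} \ref{main}.
Since $L^*=\frac12(K^{-1}q',q')$, the lemma gives
\begin{equation}\label{St}
L^*=-\frac18\sum_{k=1}^d\frac{U_k}{\lambda_k\Psi(\lambda_k)}\,(\lambda_k')^2 .
\end{equation}
The momenta conjugate to the $\lambda_k$ are $\mu_k=(y,u_k)$, so that
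\begin{equation}\label{y}
y=\sum_{k=1}^d\frac{\mu_k\,u_k}{(u_k,u_k)}\, .
\end{equation}
The operator $\adj(\lambda_k-K)$ multiplies $u_k$ by $U_k$ and annihilates the other
$u_s$. Hence $P(\lambda_k)=U_k\lambda_k\mu_k^2/(u_k,u_k)$, that is,
\begin{equation}\label{sep}
\sum_{j=1}^dF_j\lambda_k^{j-1}=-4\lambda_k\Psi(\lambda_k)\,\mu_k^2,
\qquad k=1,\dots,d .
\end{equation}
These are St\"ackel relations with $F_d=2H^*$, so (\ref{St}) has St\"ackel form.

\paragraph{Integrals and quadratures.}
Put $w_k=-2\lambda_k\Psi(\lambda_k)\mu_k$. By (\ref{sep}), each point
$(\lambda_k,w_k)$ lies on the curve
\begin{equation}\label{C}
w^2=-z\Psi(z)P(z).
\end{equation}
Let $M_0\subset M$ be the set where the $\lambda_k$ are distinct and none of them is a
root of $z\Psi(z)P(z)$. It is Zariski open and dense, and $w_k\ne0$ on it.
Differentiate (\ref{sep}) and take the wedge product with $d\lambda_k$:
$$
\sum_{j=1}^d\lambda_k^{j-1}\,dF_j\wedge d\lambda_k=4w_k\,d\mu_k\wedge d\lambda_k .
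$$
Dividing by $4w_k$ and summing over $k$, we obtain on $M_0$
\begin{equation}\label{Om}
\varOmega=\sum_{k=1}^d d\mu_k\wedge d\lambda_k=\sum_{j=1}^d dF_j\wedge\theta_j,
\qquad \theta_j=\sum_{k=1}^d\frac{\lambda_k^{j-1}\,d\lambda_k}{4w_k}\, .
\end{equation}
As $\varOmega$ is nondegenerate, the $2d$ forms $dF_j,\theta_j$ are linearly
independent. For the Hamiltonian vector field $X_l$ of $F_l$, the equation
$i_{X_l}\varOmega=-dF_l$ then says that
\begin{equation}\label{dual}
dF_j(X_l)=0,\qquad \theta_j(X_l)=\delta_{jl}.
\end{equation}
Thus $F_1,\dots,F_d$ are independent, and they commute on $M_0$, hence on all of $M$.

In particular, $P$ is constant along a geodesic. For energy $h>0$ write
$P(z)=2h(z-c_2)\cdots(z-c_{n-1})$. Then (\ref{C}) gives
$w_k=\sqrt{2h}\sqrt{R(\lambda_k)}$, which fixes the branches of the roots.
The geodesic vector field is $\frac12X_d$, so $2\theta_j=\delta_{jd}\,d\tau$ along the
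motion by (\ref{dual}). This is (\ref{AJ}).

\paragraph{Invariant tori.}
The real levels of $F=(F_1,\dots,F_d)$ are compact, because $F_d=(Iy,y)$ is positive
definite in $y$. By the algebraic Sard theorem, the critical values of $F$ lie in a
proper algebraic subset. The Liouville--Arnold theorem \cite{Ar} says that a compact
connected component of a regular level of $d$ commuting functions, on a symplectic
manifold of dimension $2d$, is a $d$-torus. This proves the last assertion of
item 2). Only the statement about complex levels remains.

\section{Complex invariant manifolds}

We use four general facts of complex algebraic geometry (see \cite{BL} for the first
three).
\begin{description}
\item{(a)} For a smooth projective curve $C$ of genus $d$, the Abel map from the
symmetric power $C^{(d)}$ to the Jacobian $J$ is a birational morphism. It pulls the
invariant 1-forms back to the forms $\sum_k\alpha(x_k)$, where $\alpha$ runs over the
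holomorphic differentials of $C$.
\item{(b)} A connected finite unramified cover of an Abelian variety is an Abelian
variety, and the covering map is an isogeny.
\item{(c)} A rational map from a smooth variety to an Abelian variety is regular.
\item{(d)} A birational \'etale morphism of smooth varieties is an open embedding
(Zariski's main theorem).
\end{description}

\noindent{\it End of the proof of Theorem} \ref{main}.
For generic $f\in{\mathbb C}^d$, the complex level $M_f=F^{-1}(f)$ is smooth of
dimension $d$. The set $M_f\cap M_0$ is dense in it, since $\dim(M\setminus M_0)<2d$.
Also, $z\Psi(z)P(z)$ has $2d+1$ distinct roots. So (\ref{C}) defines a hyperelliptic
curve $C$ of genus $d$, whose holomorphic differentials have the basis
$z^{j-1}dz/w$, $j=1,\dots,d$.

A point of $M_f\cap M_0$ determines the divisor $\sum_k(\lambda_k,w_k)\in C^{(d)}$.
Conversely, take a generic divisor and any solution $q$ of (\ref{sph}). Then the $w_k$
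determine the $\mu_k$, and (\ref{y}) determines $y$ rationally. The point $(q,y)$ lies
in $M_f$, because (\ref{sep}) prescribes $d$ values of a polynomial of degree less
than $d$. Hence, by (a), $M_f$ is birational to the normalized cover $\tilde J\to J$
defined by (\ref{sph}), that is, by the square roots of the functions
$U(I_i)=\prod_k(I_i-\lambda_k)$.

The function $I_i-z$ on $C$ has one double zero, one double pole, and no other zeros
or poles. So the divisor of $U(I_i)$ is divisible by $2$, on $C^{(d)}$ and therefore
on $J$. Locally on $J$, the function $U(I_i)$ is then a square times a unit.
Thus $\tilde J\to J$ is unramified, and by (b) the components of $\tilde J$ are
Abelian varieties.

Let $Z$ be a component of $M_f$. By (c), its birational map to a component $B$ of
$\tilde J$ is a morphism $\varphi:Z\to B$. By (a) and (b), we have
$\theta_j=\varphi^*\alpha_j$ on $Z\cap M_0$ for a basis $\alpha_1,\dots,\alpha_d$ of
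invariant 1-forms on $B$. Now (\ref{dual}) gives $\alpha_j(\varphi_*X_l)=\delta_{jl}$
on $Z\cap M_0$, and by continuity on all of $Z$. So $\varphi$ is \'etale and takes the
$X_l$ to invariant vector fields. By (d), it is an open embedding. This completes the
proof. \hfill$\Box$

\section*{Conclusion}
The theorem rests on two relations. The first is
$\partial L^*/\partial q=(\ln\N)'\,\partial L^*/\partial q'$, which makes $1/\N$ an
integrating factor for the Euler--Lagrange expression. The second is
$Ku_k=\lambda_ku_k$, which diagonalizes the metric and all the integrals at once.
Since Lemma \ref{EL} holds on arbitrary curves, the Hamiltonization also applies in
the presence of a potential $V(q)$: both equations then read
$\dot p+\partial V/\partial q\in{\mathbb R}\,q$. Both relations use the special form
of the inertia tensor, and we have not considered other tensors or the constraints of
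higher rank introduced in \cite{FJ1}.

\end{document}
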